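\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{enumerate}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\pto}{\xrightarrow{p}}
\newcommand{\dto}{\xrightarrow{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Local pseudo-observations: efficient regression and valid Huber--White inference without the centering assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
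Regression on jackknife pseudo-observations has three known weaknesses. It needs a centering assumption, which fails under covariate-dependent censoring and left truncation. Its usual standard errors are inconsistent, and it is inefficient. We first show that the second weakness can invalidate an analysis: in an illness--death model with independent censoring, the Huber--White test can have asymptotic size arbitrarily close to one. We then remove all three weaknesses by taking the jackknife locally. Ordinary pseudo-observations computed in shrinking covariate strata give consistent estimates without centering or smoothness. If an explicit bias term is negligible, as it always is under independent censoring, then the Huber--White estimator and the naive bootstrap are consistent, and a weighted fit attains the semiparametric efficiency bound. An extrapolated version achieves this for every analytic functional whenever the conditional law has H\"older smoothness $s>d/4$ in $d$ continuous covariates. It needs no censoring model, no derivative of the functional, and no covariate density. For $s\le d/4$, no method gives uniformly valid Wald inference at the root-$n$ rate, even for a survival probability.
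\end{abstract}

\section{Introduction}

\citet{AKR} proposed to regress incompletely observed outcomes on covariates by using the jackknife pseudo-values of a marginal estimator as responses. The analyst then needs only a routine for, say, the Kaplan--Meier or Aalen--Johansen estimator, and software for estimating equations. The theory of \citet{Graw}, \citet{JM} and \citet{OPP17} has shown that this simplicity has three costs.

First, consistency rests on a centering assumption. In essence, censoring has to be independent of the covariates, unless a correct censoring model is supplied \citep{Binder,OPP19}. Under left truncation the assumption fails \citep{Parner}.

Second, pseudo-observations do not behave like independent responses. \citet{MOD} proved that the Huber--White estimator and the naive bootstrap both lead to the wrong covariance. The plug-in estimator which they validated requires a second-order influence function for each estimand. For survival and competing risks data, the Huber--White estimator is at least known to be conservative \citep{JM,OPP18,O24}.

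Third, the method is inefficient. \citet{O24} compared it with two weighting methods and found that each of the three can be best. He observed that the variance should approach a common lower bound when the stratification suggested by \citet{AP} is fine. His asymptotic theorems concern fixed strata within which censoring is independent.

We begin by showing that conservativeness does not extend to multi-state models, the setting for which the method was introduced (Theorem~\ref{thm:liberal}). Our main results then show that all three costs disappear when each subject is compared with its neighbors instead of the whole sample.
\begin{enumerate}[(i)]
\item Ordinary pseudo-observations in shrinking strata act as independent, conditionally unbiased responses if and only if an explicit bias term is negligible (Theorem~\ref{thm:strata}). For survival and competing risks data, the stratum size only has to grow faster than $\log n$.
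\item Extrapolated local pseudo-observations have the same property for all analytic functionals, including those of left-truncated multi-state data, as soon as $s>d/4$ (Theorem~\ref{thm:extra}).
\item This property makes the Huber--White estimator and the naive bootstrap consistent, and it yields efficient estimators (Theorems~\ref{thm:inference} and~\ref{thm:efficient}).
\item No procedure can improve on the condition $s>d/4$ (Theorem~\ref{thm:lower}).
\end{enumerate}

The independent responses in (i) are not new. For censored data they are the augmented weighting transformation of \citet{RR} and \citet{RvdL}, evaluated at the true nuisance functions. Existing methods estimate these functions and insert them into a formula derived for the problem at hand. See \citet{Sandqvist} for right-censored data and \citet{EG} for general functionals of conditional distributions. The usual requirement that both nuisance errors be $o(n^{-1/4})$ amounts to $s>d/2$. The threshold $d/4$ is familiar from integral functionals of a density \citep{BM} and from doubly robust functionals \citep{Robins09}. For the latter it is reached by higher-order influence functions \citep{Liu} or by undersmoothing with several folds \citep{NR,McClean}. Higher-order corrections for nonlinear functionals of a regression function are studied in a recent preprint \citep{HODD}. Our extrapolation combines undersmoothing on several folds with the generalized jackknife of \citet{SGO}. For bias reduction at a single Banach-space-valued mean, see \citet{CK}. We know of no earlier result that reaches $d/4$ for general smooth functionals of a conditional distribution, or that reaches it with ordinary pseudo-observations.

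Section~\ref{sec:model} fixes the setting, and Section~\ref{sec:liberal} presents the multi-state counterexample. Local pseudo-observations are introduced in Section~\ref{sec:local} and used for inference in Section~\ref{sec:inference}. Section~\ref{sec:lower} gives the lower bound and Section~\ref{sec:discussion} a discussion. Appendix~\ref{app:A} verifies our assumptions for event history data. The remaining proofs are in Appendix~\ref{app:B}.

\section{Setting, notation, and known results}\label{sec:model}

We use the framework of \citet{OPP17} and \citet{MOD}. Let $(X_k,Z_k)$, $k\le n$, be i.i.d.\ copies of $(X,Z)$. Here $X$ is the observed part of an event history and $Z$ is a Euclidean covariate vector with an arbitrary distribution. Write $P_z$ for the law of $X$ given $Z=z$. A map $x\mapsto\delta_x$ into a Banach space $D$ and a functional $\phi:D\to\mathbb R$ define the marginal estimator $\phi(F_n)$, where $F_n=n^{-1}\sum_k\delta_{X_k}$. As $D$ may be non-separable, we take as given the measurability of the real-valued expressions below. The Euclidean norm is $|\cdot|$.

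\begin{assumption}\label{ass:functional}
There are constants $K\ge1$, $\rho\in(0,1]$ and $\lambda\in(1/4,1/2]$, a set $\cP$ of laws that contains all $P_z$ and is closed under mixing, and elements $F_P\in D$, $P\in\cP$, with the following properties.
\begin{enumerate}[(a)]
\item $\|\delta_x\|\le K$. For independent $X_l\sim P_l\in\cP$ and $w\in\mathbb R^N$,
\[E\Big\|\sum_{l\le N}w_l(\delta_{X_l}-F_{P_l})\Big\|\le KN^{1/2-\lambda}|w|.\]
\item $|\phi|\le K$ on $D$. On $\bigcup_{P\in\cP}\{u:\|u-F_P\|<\rho\}$ the Fr\'echet derivatives of all orders exist, and $\|\phi^{(r)}_u\|\le K^{r+1}r!$.
\item The map $z\mapsto F_z:=F_{P_z}$ is measurable and has separable range.
\end{enumerate}
\end{assumption}

Part (a) identifies $F_P$ as the mean of $\delta_X$ under $P$. By Proposition~\ref{prop:AJ}, (a) and (b) hold for the Kaplan--Meier and Aalen--Johansen estimators and their time integrals, with right censoring and left truncation, when the at-risk probabilities are bounded away from zero. We call $\phi$ \emph{nearly unbiased} if, for some $c,C>0$,
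\begin{equation}\label{eq:unbiased}
\sup_{P\in\cP}|E_P\phi(F_N)-\phi(F_P)|\le Ce^{-cN}\quad\text{for all }N.
\end{equation}
The same proposition establishes this for right-censored survival and competing risks data.

The estimand is $\theta(z)=\phi(F_z)$. If the estimator is consistent for the mean of an outcome $V$ within each subpopulation $Z=z$, then $\theta(z)=E(V\mid Z=z)$. Censoring and truncation may therefore depend on $Z$. Put
\[
\psi_x(u)=\phi(u)+\phi'_u(\delta_x-u),\qquad Y_k=\psi_{X_k}(F_{Z_k}),\qquad \sigma^2(z)=\Var(Y_1\mid Z_1=z).
\]
The \emph{oracle responses} $Y_k$ are i.i.d.\ and bounded, and $E(Y_k\mid Z_k)=\theta(Z_k)$. They are not observable.

\begin{assumption}\label{ass:regression}
$\theta(z)=\mu(\beta_0,z)$ for some $\beta_0\in\mathbb R^q$. For $|\beta-\beta_0|\le\rho$, the functions $\mu(\beta,z)$ and $A(\beta,z)\in\mathbb R^q$ and their first two $\beta$-derivatives are bounded by $K$. With $\dot\mu=\partial\mu/\partial\beta$, the matrices
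\[M=E\{A(\beta_0,Z)\dot\mu(\beta_0,Z)^T\},\qquad \Sigma_0=E\{A(\beta_0,Z)^{\otimes2}\sigma^2(Z)\}\]
have inverses of norm at most $K$. Here $a^{\otimes2}=aa^T$.
\end{assumption}

It is convenient to regard a pseudo-observation as a function of an observation $x$ and a reference point $u\in D$:
\[
\Theta_N(x,u)=N\phi\Big(\frac{(N-1)u+\delta_x}{N}\Big)-(N-1)\phi(u).
\]
The classical pseudo-observations are $\hat\theta_k=\Theta_n(X_k,F_n^{(k)})$, where $F_n^{(k)}$ is the average of all $\delta_{X_l}$ with $l\ne k$. Given pseudo-observations for the subjects in a set $\cI_n$, the estimator $\hat\beta_n$ is a root of
\begin{equation}\label{eq:ee}
U_n(\beta)=\frac1n\sum_{k\in\cI_n}A(\beta,Z_k)\{\hat\theta_k-\mu(\beta,Z_k)\}.
\end{equation}
The Huber--White estimator is $\hat\Gamma_n=\hat M_n^{-1}\hat\Sigma_n\hat M_n^{-T}$, where
\[
\hat M_n=\frac1n\sum_{k\in\cI_n}A(\hat\beta_n,Z_k)\dot\mu(\hat\beta_n,Z_k)^T,\qquad
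\hat\Sigma_n=\frac1n\sum_{k\in\cI_n}A(\hat\beta_n,Z_k)^{\otimes2}\{\hat\theta_k-\mu(\hat\beta_n,Z_k)\}^2.
\]

Let $F$ be the marginal mean of $\delta_X$. The classical theory imposes the \emph{centering assumption}
\begin{equation}\label{eq:centering}
\phi(F)+\phi'_F(F_Z-F)=\theta(Z).
\end{equation}
It also requires that $\|F_n-F\|=o_p(n^{-1/4})$, that $\delta$ is bounded, and that $\phi''$ is Lipschitz near $F$. For $A$ and $\mu$ as above, $\sqrt n(\hat\beta_n-\beta_0)$ is then asymptotically normal with covariance $M^{-1}\Sigma M^{-T}$ \citep[Theorem~3.4]{OPP17}, where
\begin{equation}\label{eq:classical}
\begin{split}
\Sigma&=\Cov\big[A(\beta_0,Z)\{\psi_X(F)-\theta(Z)\}+h_1(X)\big],\\
h_1(x)&=E\{A(\beta_0,Z)\phi''_F(\delta_X-F,\delta_x-F)\}.
\end{split}
\end{equation}
The estimator $\hat\Sigma_n$ converges to the same expression with $h_1$ deleted, and the naive bootstrap makes the same error \citep[Theorems~4 and~7]{MOD}.

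\section{Liberal tests in multi-state models}\label{sec:liberal}

Deleting $h_1$ can only increase the covariance for competing risks data. One intermediate state is enough to reverse this.

\begin{theorem}\label{thm:liberal}
Let $\pi,\alpha,\alpha'\in(0,1)$. There is an illness--death model with a binary covariate $Z$ such that
\begin{enumerate}[(a)]
\item the process is Markov in each group, and both groups have the same probability of death by a time $\tau$;
\item censoring is independent of the process and of $Z$, and occurs before $\tau$ with probability $1-\pi$;
\item the nominal level-$\alpha$ Wald test of equal death probabilities, based on classical Aalen--Johansen pseudo-observations, the identity link and the Huber--White estimator, has limiting rejection probability greater than $\alpha'$.
\end{enumerate}
\end{theorem}

The proof is an explicit calculation. In one instance, one group contains 1\% of the subjects and half of all subjects are censored. The true variance is then about four times the Huber--White limit, and a nominal 5\% test has asymptotic size about 33\%. So in multi-state models the correction studied by \citet{MOD} is needed for the level of the test, as well as for its power.

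\section{Local pseudo-observations}\label{sec:local}

From now on Assumption~\ref{ass:functional} is in force, and \eqref{eq:centering} is not assumed. We aim at the following property, which does not refer to a regression model.

\begin{definition}
Let $\cI_n\subset\{1,\dots,n\}$ be determined by $Z_1,\dots,Z_n$. Pseudo-observations $(\hat\theta_k)_{k\in\cI_n}$ are \emph{oracle-equivalent} if
\begin{enumerate}
\item[(O1)] $|\cI_n|/n\pto1$;
\item[(O2)] $n^{-1}\sum_{k\in\cI_n}(\hat\theta_k-Y_k)^2\pto0$;
\item[(O3)] $n^{-1/2}\sum_{k\in\cI_n}a_n(Z_k)(\hat\theta_k-Y_k)\pto0$ for every sequence of measurable functions with $|a_n|\le1$.
\end{enumerate}
\end{definition}

\subsection{The ordinary jackknife in small strata}

Let $\cQ_n$ be a finite partition of the covariate space, and let $Q(z)$ be the cell containing $z$. Let $\cI_n$ consist of the subjects whose cell has at least $m=m_n$ members. For subject $k$ in such a cell $Q$ with $N$ members, put
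\begin{equation}\label{eq:strata}
\hat\theta_k=\Theta_N\Big(X_k,\frac1{N-1}\sum_{l\ne k,\,Z_l\in Q}\delta_{X_l}\Big).
\end{equation}
These are the usual pseudo-observations, computed separately in each stratum. With $F_Q=E(F_Z\mid Z\in Q)$, define
\[
\omega_n=E\|F_Z-F_{Q(Z)}\|^2,\qquad R_n(z)=\phi(F_{Q(z)})+\phi'_{F_{Q(z)}}(F_z-F_{Q(z)})-\phi(F_z).
\]
Thus $R_n$ is the error in \eqref{eq:centering} within a stratum.

\begin{theorem}\label{thm:strata}
Let $m\to\infty$, $m|\cQ_n|=o(n)$ and $\omega_n\to0$. Then \eqref{eq:strata} satisfies (O1) and (O2). Suppose in addition that
\begin{enumerate}[(i)]
\item $\phi$ is nearly unbiased and $m/\log n\to\infty$, or
\item $m^{4\lambda}/n\to\infty$.
\end{enumerate}
Then, for all measurable $a_n$ with $|a_n|\le1$,
\begin{equation}\label{eq:main}
\frac1{\sqrt n}\sum_{k\in\cI_n}a_n(Z_k)\{\hat\theta_k-Y_k-R_n(Z_k)\}\pto0.
\end{equation}
Consequently, \eqref{eq:strata} is oracle-equivalent if and only if $n^{-1/2}\sum_{k\in\cI_n}|R_n(Z_k)|\pto0$. A sufficient condition is $\sqrt n\,E|R_n(Z)|\to0$.
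\end{theorem}

The proof uses only three derivatives of $\phi$. Call the partitions \emph{shrinking} if $\operatorname{diam}Q(Z)\pto0$.

For censored data, $R_n$ has additional structure. Suppose that $X$ is a function of a complete outcome and a censoring variable, which are independent given $Z=z$ with laws $\nu_z$ and $G_z$. Write $P_z=P(\nu_z,G_z)$. We speak of a \emph{censoring model} if all $P(\nu_z,G_{z'})$ belong to $\cP$, and $\phi(F_{P(\nu,G)})=E_\nu V$ whenever $P(\nu,G)\in\cP$. The second requirement says that the estimator is consistent under independent censoring. It holds for state occupation probabilities even without the Markov property \citep{DS}.

\begin{lemma}\label{lem:bias}
\begin{enumerate}[(a)]
\item For shrinking partitions, $\omega_n\to0$.
\item $|R_n(z)|\le C\|F_z-F_{Q(z)}\|^2$.
\item In a censoring model, let $\gamma_n$ bound the total variation distance between $G_z$ and $G_{z'}$ for all $z,z'$ in a common cell. Then $|R_n(z)|\le C\gamma_n(\gamma_n+\|F_z-F_{Q(z)}\|)$.
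\end{enumerate}
\end{lemma}

When there are $d$ continuous covariates and finitely many factor levels, we take the covariate space to be $[0,1]^d\times\mathcal L$ with $\mathcal L$ finite. The \emph{regular partition} consists of the cubes of side $h=1/\lfloor(n/m^2)^{1/d}\rfloor$ within each level.

\begin{corollary}\label{cor:strata}
The pseudo-observations \eqref{eq:strata} are oracle-equivalent in each of the following cases.
\begin{enumerate}[(a)]
\item The data follow a censoring model in which $G_z$ is constant on each cell. The partitions are shrinking, $m|\cQ_n|=o(n)$, and (i) or (ii) holds.
\item The data follow a censoring model with nearly unbiased $\phi$, and $G_z$ is a Lipschitz function, in total variation, of one coordinate $z_1\in[0,1]$. We take $m=\lceil(\log n)^2\rceil$ and cross $\lceil\sqrt n\rceil$ equal intervals for $z_1$ with a shrinking partition of the other coordinates into $O(\log n)$ cells.
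\item The functional is nearly unbiased, and $\|F_z-F_{z'}\|\le K|z-z'|^s$ within each level of $[0,1]^d\times\mathcal L$, where $d/4<s\le1$. We take $m=\lceil(\log n)^2\rceil$ and the regular partition.
\end{enumerate}
\end{corollary}

Case (a) contains the classical setting of independent censoring. Case (b) allows censoring to depend on, for instance, the date of enrollment. Neither case restricts the number of covariates or requires the outcome distribution to be continuous in them. In case (c), both censoring and outcome may depend on up to three continuous covariates.

\subsection{An extrapolated jackknife}

To treat all functionals in all dimensions, we change the reference point. Let the covariate space be $[0,1]^d\times\mathcal L$, put $\ell=\lfloor d/4\rfloor$, and let $0<s\le\ell+1$.

\begin{assumption}\label{ass:smooth}
For each $z$ there is a $D$-valued polynomial $p_z$ of degree at most $\ell$ in the continuous coordinates such that $\|F_{z'}-p_z(z')\|\le K|z'-z|^s$ for all $z'$ with the same factor level as $z$.
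\end{assumption}

This is H\"older smoothness in the norm of $D$. For the models of Appendix~\ref{app:A}, it follows from H\"older smoothness of $z\mapsto P_z$ in total variation. The following construction does not depend on $s$. Put
\[J=\lceil(\log n)^{1/2}\rceil,\qquad m=\lceil\exp\{(\log n)^{2/3}\}\rceil .\]
\begin{enumerate}
\item In each cell of the regular partition, take the subjects in the order of their indices and form blocks, each made of $J+1$ groups of size $m$. Discard the subjects left over.
\item For subject $k$, number the other groups of its block $g=1,\dots,J$. For each $g$, let $(w_l)_{l\in g}$ be the vector of least Euclidean norm with $\sum_{l\in g}w_lp(Z_l)=p(Z_k)$ for all real polynomials $p$ of degree at most $\ell$. Include $k$ in $\cI_n$ if all $J$ vectors exist and satisfy $|w|^2\le(\log n)/m$.
\item Put $\hat u_{k,g}=\sum_{l\in g}w_l\delta_{X_l}$ and
\begin{equation}\label{eq:extra}
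\hat\theta_k=\sum_{\emptyset\ne S\subset\{1,\dots,J\}}c_S\,\Theta_n\Big(X_k,\frac1{|S|}\sum_{g\in S}\hat u_{k,g}\Big),\qquad c_S=\frac{(-1)^{J-|S|}|S|^J}{J!}.
\end{equation}
\end{enumerate}
Each subject requires $n^{o(1)}$ evaluations of the marginal estimator, on $n^{o(1)}$ observations with possibly negative case weights. No derivative is computed.

\begin{theorem}\label{thm:extra}
If Assumption~\ref{ass:smooth} holds with $s>d/4$, then the pseudo-observations \eqref{eq:extra} are oracle-equivalent, whatever the distribution of $Z$.
\end{theorem}

The reference points converge more slowly than any power of $n$. The result is possible because the coefficients $c_S$ cancel every Taylor term of order at most $J$ in which a group appears twice. The remaining terms are products of independent errors, so their means involve only the biases of the $\hat u_{k,g}$.

\section{Covariance estimation, bootstrap, and efficiency}\label{sec:inference}

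Consider $H_0:L\beta_0=l_0$ for a matrix $L$ of full row rank $r$, and the Wald statistic
\[T_n=n(L\hat\beta_n-l_0)^T(L\hat\Gamma_nL^T)^{-1}(L\hat\beta_n-l_0).\]
The naive bootstrap draws $|\cI_n|$ of the pairs $(\hat\theta_k,Z_k)$ with replacement and solves \eqref{eq:ee} again, which gives $\hat\beta_n^B$.

\begin{theorem}\label{thm:inference}
Suppose that Assumption~\ref{ass:regression}, (O1) and (O2) hold. With probability tending to one, \eqref{eq:ee} has a unique root $\hat\beta_n$ in a fixed neighborhood of $\beta_0$, and $\hat\beta_n\pto\beta_0$. If (O3) holds as well, then, with $\Gamma=M^{-1}\Sigma_0M^{-T}$,
\begin{enumerate}[(a)]
\item $\sqrt n(\hat\beta_n-\beta_0)=M^{-1}n^{-1/2}\sum_{k\le n}A(\beta_0,Z_k)\{Y_k-\theta(Z_k)\}+o_p(1)\dto N_q(0,\Gamma)$;
\item $\hat\Gamma_n\pto\Gamma$;
\item $\sqrt n(\hat\beta_n^B-\hat\beta_n)\dto N_q(0,\Gamma)$ conditionally on the data, in probability;
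\item $T_n\dto\chi_r^2$ under $H_0$, and $T_n\pto\infty$ under fixed alternatives.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:strata} and Lemma~\ref{lem:bias}(a), the first assertion shows that shrinking strata give consistency under Assumptions~\ref{ass:functional} and~\ref{ass:regression} alone.

\begin{remark}
The proofs of Theorems~\ref{thm:strata}, \ref{thm:extra} and~\ref{thm:inference} allow the law of $(X,Z)$ to change with $n$, provided that the constants in the assumptions are fixed. For the limit laws, one passes to subsequences along which $M$ and $\Sigma_0$ converge. Hence the studentized estimator is asymptotically normal uniformly over the smoothness classes of Corollary~\ref{cor:strata}(c) and Theorem~\ref{thm:extra}.
\end{remark}

\begin{remark}
Consider competing risks with event time $T$, and independent censoring with survival function $\bar G$ and cumulative hazard $\Lambda_G$. Corollary~1 of \citet{O24}, applied to $P_z$, gives
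\[
\sigma^2(z)=\Var(V\mid z)+\int_0^{\tau-}\Var(V\mid T>t,z)\frac{P(T>t\mid z)}{\bar G(t)}\,d\Lambda_G(t).
\]
So $\Gamma$ equals the common lower bound in his Observation~1(a). For every choice of $A$, local pseudo-observations are asymptotically at least as precise as all three methods compared there.
\end{remark}

It remains to choose $A$. As for conditional moment restrictions \citep{Chamberlain}, the best choice is $\dot\mu/\sigma^2$. To estimate it, split the sample into two halves. In each half compute oracle-equivalent pseudo-observations and a consistent preliminary estimate $\tilde\beta$. Put $e_k=\{\hat\theta_k-\mu(\tilde\beta,Z_k)\}^2$ for retained subjects and $e_k=0$ for the others. Fix shrinking partitions with $o(n)$ cells, and a compact interval in $(0,\infty)$. Let $\hat\sigma^2(z)$ be the average of the $e_k$ of one half over the cell of $z$, truncated to this interval. Empty cells receive any value in the interval. Finally solve \eqref{eq:ee} with both halves, using the weight $\dot\mu(\beta,Z_k)/\hat\sigma^2(Z_k)$, where $\hat\sigma^2$ comes from the half not containing $k$.

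\begin{theorem}\label{thm:efficient}
Suppose that the truncation interval contains all values of $\sigma^2$, and that Assumption~\ref{ass:regression} holds for $A=\dot\mu/\sigma^2$. Put $I_0=E\{\dot\mu(\beta_0,Z)^{\otimes2}/\sigma^2(Z)\}$.
\begin{enumerate}[(a)]
\item The weighted estimator satisfies (a)--(d) of Theorem~\ref{thm:inference} with $\Gamma=I_0^{-1}$.
\item Suppose that $\cP$ contains every law whose density with respect to some $P_z$ lies in $[1/2,3/2]$. Then no estimator that is regular in the model $\{\phi(F_z)=\mu(\beta,z)\text{ for all }z\}$ has limiting covariance smaller than $I_0^{-1}$ in any direction.
\end{enumerate}
\end{theorem}

In the models of Appendix~\ref{app:A}, the condition in (b) is met after halving the lower bound on the at-risk probabilities.

\section{Necessity of the smoothness condition}\label{sec:lower}

Call $\phi$ \emph{curved} if there are finitely many points $x_i$ and a positive probability vector $p_0$ on them with the following properties. All nearby probability vectors belong to $\cP$. For $f(p)=\phi(\sum_ip_i\delta_{x_i})$, there are vectors $u,v$ with coordinate sum zero such that
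\[f'_{p_0}(u)\ne0,\qquad f'_{p_0}(v)=0,\qquad f''_{p_0}(v,v)\ne0.\]
The Kaplan--Meier functional is curved. Take the four observations ``death at 1'', ``censored at 2'', ``death at 3'' and ``alive at $\tau=4$'', with the constant $c_0$ of Appendix~\ref{app:A} below $1/4$. Then $f(p)=(1-p_1)p_4/(p_3+p_4)$. At the uniform vector $p_0$, the choice $v=(-3,3,1,-1)$ gives $f(p_0+tv)=3/8-6t^2$, and $u=(0,0,-1,1)$ gives $f'_{p_0}(u)=3/2$.

Let $\mathcal M_s$ be the following two-arm model. The vector $Z=(Z',Z'')$ is uniform on $[0,1]^d\times\{0,1\}$, the mean function is $\beta_1+\beta_2z''$, and $A=(1,z'')^T$. Assumptions~\ref{ass:functional}, \ref{ass:regression} and~\ref{ass:smooth} hold with a fixed, sufficiently large $K$.

\begin{theorem}\label{thm:lower}
Let $\phi$ be curved and $s\le d/4$. There is a constant $C$, and for every small $\Delta>0$ a law $P_\Delta\in\mathcal M_s$ with $\beta_2=\Delta$, such that every test $\varphi_n$ satisfies
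\begin{equation}\label{eq:lower}
E_{P_\Delta}\varphi_n-\sup_{P\in\mathcal M_s:\,\beta_2=0}E_P\varphi_n\le\big\{\exp(Cn\Delta^3+Cn^2\Delta^{2+d/(2s)})-1\big\}^{1/2}.
\end{equation}
In particular, there are no statistics $\tilde\beta_n$ and $\tilde\sigma_n>0$ and constant $C'$ such that, uniformly over $\mathcal M_s$, $P(\tilde\sigma_n>C')\to0$ and $\sqrt n(\tilde\beta_n-\beta_2)/\tilde\sigma_n\dto N(0,1)$.
\end{theorem}

Thus, for curved functionals, uniformly valid Wald inference at the root-$n$ rate is possible if and only if $s>d/4$. For survival probabilities with $d\le3$, ordinary stratified pseudo-observations already cover this whole range.

\section{Discussion and recommendation}\label{sec:discussion}

Classical multi-state pseudo-observations should be combined with the corrected covariance estimator validated by \citet{MOD}, because the Huber--White estimator need not protect the level. The alternative is to stratify finely on the covariates. This is worthwhile even when censoring is known to be independent, since it improves asymptotic precision and makes the standard software output valid.

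Our results are asymptotic, and we have not studied the choice of strata by simulation. The coefficients in \eqref{eq:extra} are large, so the extrapolated version is likely to need very large samples. We assume positivity and a correctly specified regression function. The latter is what allows us to discard subjects on the basis of their covariates. The efficiency bound refers to the model defined by the regression restriction alone, and further knowledge about the observed data law may lower it. Finally, the threshold $d/4$ concerns smoothness in the norm of $D$. We make no claim for weaker norms.

\appendix
\numberwithin{theorem}{section}

\section{Weighted sums and product integrals in $p$-variation}\label{app:A}

In both appendices, $c$ and $C$ are positive constants that depend only on the constants in the assumptions and may change from line to line.

Fix $p\in(4/3,2)$. Let $\|f\|_{(p)}$ be the supremum of $(\sum_i|f(t_i)-f(t_{i-1})|^p)^{1/p}$ over the partitions of $[0,\tau]$. Let $D$ be the closure of the c\`adl\`ag functions of bounded variation in the norm $\|f\|=\|f\|_\infty+\|f\|_{(p)}$. Vectors and matrices are treated componentwise. We use the product and Love--Young inequalities \citep{DN}:
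\begin{equation}\label{eq:young}
\|fg\|\le C\|f\|\|g\|,\qquad\Big\|\int_0^\cdot f(t-)\,dg(t)\Big\|\le C\|f\|\|g\|.
\end{equation}
The second inequality extends the integral to $D\times D$. The next lemma is a weighted version of the bound of \citet{Qian} for empirical processes.

\begin{lemma}\label{lem:pvar}
Let $f_1,\dots,f_N$ be independent random c\`adl\`ag functions such that $|f_l(0)|$ and the total variation of $f_l$ are at most $K$. Then $E\|\sum_lw_l(f_l-Ef_l)\|\le CN^{1/p-1/2}|w|$.
\end{lemma}

\begin{proof}
The norm is a countable supremum of seminorms that involve finitely many evaluations, so symmetrization applies. It therefore suffices to bound $E\|S\|$, where $S=\sum_l\zeta_lw_lf_l$ with fixed $f_l$ and independent random signs $\zeta_l$.

Open each jump time to an interval on which all $f_l$ are interpolated linearly, and reparametrize by the sum of the total variations of the $w_lf_l$. This does not decrease $\|S\|$. We may thus assume that the $f_l$ are continuous on $[0,1]$ and that $S$ is Lipschitz with constant $K\sum_l|w_l|\le K\sqrt N|w|$.

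Let $S_j$ be the linear interpolation of $S$ on the dyadic grid of mesh $2^{-j}$, and let $S(I)$ be the increment of $S$ over a grid interval $I$. If a function $g$ vanishes on a grid, then $\|g\|_{(p)}^p\le2^{p-1}\sum_I\|g|_I\|_{(p)}^p$. The difference $S_j-S_{j-1}$ is a tent function on each interval of level $j-1$. Hence, summing over the intervals of level $j$,
\[
\|S_j-S_{j-1}\|_{(p)}\le C\Big(\sum_I|S(I)|^p\Big)^{1/p}\le C2^{j(1/p-1/2)}\Big(\sum_IS(I)^2\Big)^{1/2}.
\]
Here $E\sum_IS(I)^2=\sum_lw_l^2\sum_If_l(I)^2\le K^2|w|^2$. For $j^*=\lceil\log_2N\rceil$, the Lipschitz bound gives
\[\|S-S_{j^*}\|_{(p)}\le C2^{j^*(1/p-1)}\sqrt N|w|\le CN^{1/p-1/2}|w|.\]
Finally, $E\|S_0\|\le C|w|$ and $\|S\|_\infty\le|S(0)|+\|S\|_{(p)}$. Summation over $j\le j^*$ completes the proof.
\end{proof}

Consider a process with finitely many states and a bounded number of transitions in $[0,\tau]$, observed subject to left truncation and right censoring. Let $\delta_x$ consist of the observed transition counts $N_{ij}$ and the right-continuous at-risk indicators $H_i$ of the non-absorbing states. If a state can be left only during a known time window, we may set its at-risk indicator to one outside that window.

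For $u=(H,N)$, let $\Lambda(u)$ be the matrix with zero row sums and off-diagonal entries $\int_0^\cdot dN_{ij}(t)/H_i(t-)$. Let $\Pi(u)$ be its product integral. Let $\phi(u)$ be an entry $\Pi_{ij}(t)$ or a state occupation probability $\sum_iH_i(0)\Pi_{ij}(t)$, evaluated at $t=\tau$ or integrated over $[0,\tau]$. On sample averages we use the convention $0/0=0$. At all other points outside the neighborhood in Assumption~\ref{ass:functional}(b), we put $\phi=0$.

\begin{proposition}\label{prop:AJ}
Let $c_0>0$, and let $\cP$ consist of all laws with $EH_i(t)\ge c_0$ for all $i$ and all $t\le\tau$. Then Assumption~\ref{ass:functional}(a) and (b) hold with $\lambda=1-1/p$. The range of $z\mapsto F_z$ is separable if the jumps of all $F_z$ lie in one countable set. For survival and competing risks data without truncation, $\phi$ is nearly unbiased.
\end{proposition}

\begin{proof}
Part (a) is Lemma~\ref{lem:pvar}. For (b), fix $F_P=(H^0,N^0)$ and work in the complexification of $D$. We have $\|1/H^0_i\|\le C$. By \eqref{eq:young} and the geometric series, $u\mapsto\Lambda(u)$ is holomorphic on a ball of fixed radius around $F_P$, and $\|\Lambda(u)-\Lambda^0\|\le C\|u-F_P\|$. Here $\Lambda^0=\Lambda(F_P)$ has total variation at most $C$.

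Put $\mathcal T_\Lambda f=\int_0^\cdot f(t-)\,d\Lambda(t)$, so that $\|\mathcal T_\Lambda\|\le C\|\Lambda\|$. Integration over the ordered simplex gives $\|\mathcal T_{\Lambda^0}^r\|\le C^{r+1}/r!$, whence $\|(1-\mathcal T_{\Lambda^0})^{-1}\|\le C$. The product integral is $\Pi(u)=(1-\mathcal T_{\Lambda(u)})^{-1}\mathrm{Id}$. By the Neumann series, it is holomorphic and bounded on a ball of radius $2\rho$, where $\rho$ does not depend on $P$. Cauchy's estimate gives $\|\phi_u^{(r)}\|\le C(r/\rho)^r\le C(e/\rho)^rr!$ on the ball of radius $\rho$.

For separability, note that $\|g\|_{(p)}^p\le(2\|g\|_\infty)^{p-1}\|g\|_{(1)}$. So a continuous function of bounded variation is the limit in $D$ of its dyadic interpolations. The jump part of $F_z$ lies in the closed span of countably many indicators.

For competing risks, each $N_{ij}-\int H_i(t-)\,d\Lambda^0_{ij}(t)$ is a martingale under every law of the observed exit time and exit type. We follow \citet{AJ} and use Duhamel's formula
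\[
\hat\Pi(t)-\Pi^0(t)=\int_0^t\hat\Pi(y-)\,d(\hat\Lambda-\Lambda^0)(y)\,\Pi^0(y,t],
\]
where $\Pi^0(y,t]$ is the product integral of $\Lambda^0$ over $(y,t]$. The integrands are bounded and predictable. So the part of the integral on which the risk set is non-empty has mean zero. The other part is bounded, and it vanishes except on an event of probability at most $(1-c_0)^N$. This proves \eqref{eq:unbiased}.
\end{proof}

\section{Proofs and auxiliary results}\label{app:B}

By Assumption~\ref{ass:functional}(a), sample averages under $P$ converge to $F_P$. Hence $\|F_P\|\le K$, and the bounded linear functionals below commute with expectations. Conditioning on the mixing variable shows that $P\mapsto F_P$ is affine and that $F_Q$ is the mean belonging to the law of $X$ given $Z\in Q$. In particular, $\{F_P:P\in\cP\}$ is convex. Coupling two samples gives $\|F_P-F_{P'}\|\le2Kd_{TV}(P,P')$.

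\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item In the setting of Assumption~\ref{ass:functional}(a), for $t>0$,
\[P\Big(\Big\|\sum_lw_l(\delta_{X_l}-F_{P_l})\Big\|>K|w|(N^{1/2-\lambda}+t)\Big)\le e^{-t^2/2}.\]
\item If $\|u-F_P\|<\rho$, the $r$th derivative of $\psi_x$ at $u$ is
\[\psi^{(r)}_{x,u}(v_1,\dots,v_r)=\phi_u^{(r+1)}(v_1,\dots,v_r,\delta_x-u)-(r-1)\phi^{(r)}_u(v_1,\dots,v_r),\]
and its norm is at most $C^{r+1}r!$.
\item Always $|\Theta_N(x,u)|\le2KN$. If $\|u-F_P\|\le\rho/2$ and $N\ge C$, then $|\Theta_N(x,u)-\psi_x(u)|\le C/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing $X_l$ changes the norm in (a) by at most $2K|w_l|$, so (a) is the bounded differences inequality. Part (b) is the product rule. For (c), write $\Theta_N(x,u)=\phi(u)+N\{\phi(u+(\delta_x-u)/N)-\phi(u)\}$ and use Taylor's formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liberal}]
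Let $\tau=4$ and $P(Z=1)=\eps$. Everyone starts healthy. In group 0, a subject falls ill at time 1 with probability $\eps$ and then dies at time 4. Otherwise the subject stays healthy. In group 1, everyone falls ill at time 3 and dies at time 4 with probability $\eps$. Subjects are censored at time 2 with probability $1-\pi$, independently of everything else. Properties (a) and (b) hold.

Let $I_1$, $I_3$, $V$ and $O$ indicate illness by time 1, illness by time 3, death, and absence of censoring. The Aalen--Johansen functional is
\[
\phi=\{a+(1-a)b\}\kappa,\qquad a=EI_1,\quad b=\frac{E\,O(I_3-I_1)}{E\,O(1-I_1)},\quad\kappa=\frac{E\,OV}{E\,OI_3}.
\]
This is a smooth function of five means, so we may take $D=\mathbb R^5$. At $F(t)=(1-t)F_0+tF_1$ we have
\[a_t=(1-t)\eps,\qquad b_t=t/(1-a_t),\qquad\kappa_t=\eps/(a_t+t).\]
Thus $\phi(F(t))=\eps$ for all $t$. Since $F=F(\eps)$, \eqref{eq:centering} holds and \eqref{eq:classical} applies.

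Put $g_t=\kappa_t\{I_1+(1-I_1)b_t\}$. Differentiating the ratios, and using $I_1I_3=I_1$ and $VI_3=V$, we obtain
\[
\psi_X(F(t))=g_t+\frac O\pi\{\kappa_t(1-I_1)(I_3-b_t)+I_3(V-\kappa_t)\}=V+\Big(\frac O\pi-1\Big)(V-g_t).
\]
For the group difference, the relevant component of $M^{-1}(1,Z)^T$ is $A_*=Z/\eps-(1-Z)/(1-\eps)$. By Lemma~\ref{lem:basic}(b), the corresponding component of $M^{-1}h_1(X)$ is
\[\phi''_F(F_1-F_0,\delta_X-F)=\partial_t\psi_X(F(t))|_{t=\eps}=-(O/\pi-1)\dot g_\eps,\]
where $\dot g_t=\partial_tg_t$. As $EA_*^2(V-\eps)^2=1$, the true limiting variance $v$ and the Huber--White limit $\tilde v$ are
\[
v=1+\frac{1-\pi}\pi E\{A_*(V-g_\eps)-\dot g_\eps\}^2,\qquad
\tilde v=1+\frac{1-\pi}\pi E\{A_*(V-g_\eps)\}^2 .
\]
Let $\eps\to0$. We have $0\le g_\eps\le1$, and $g_\eps=O(\eps)$ on $\{I_1=0\}$. So group 1 contributes $1+o(1)$ to the last expectation and group 0 contributes $O(\eps)$. Hence $\tilde v\to1/\pi$.

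The event $\{I_1=1\}$ has probability $\eps(1-\eps)$. On it, $A_*(V-g_\eps)$ is bounded and $\dot g_\eps=-(1-\eps)/\{\eps(2-\eps)^2\}$. Therefore $v\ge(1+o(1))(1-\pi)/(16\pi\eps)$. The limiting rejection probability is $2\Phi(-z_{1-\alpha/2}\sqrt{\tilde v/v})$, which tends to one. For $\eps=0.01$ and $\pi=1/2$, the formulas give $v\approx7.99$ and $\tilde v\approx1.99$.
\end{proof}

The next lemma explains why very small strata suffice for the Kaplan--Meier estimator.

\begin{lemma}\label{lem:unbiased}
Let $\phi$ be nearly unbiased and $P,P'\in\cP$. Let $X_1\sim P'$ and $X_2,\dots,X_N\sim P$ be independent. Then
\[|E\,\Theta_N(X_1,F_N^{(1)})-\phi(F_P)-\phi'_{F_P}(F_{P'}-F_P)|\le Ce^{-cN}.\]
\end{lemma}

\begin{proof}
For $t\in[0,1]$ put $P_t=(1-t)P+tP'$ and $g(t)=E_{P_t}\phi(F_N)-\phi(F_{P_t})$. By \eqref{eq:unbiased}, $|g|\le Ce^{-c_1N}$ for some $c_1>0$. Differentiating the product measure gives $|g''|\le CN^2$. Taylor's formula at $t=e^{-c_1N/2}$ now yields $|g'(0)|\le CN^2e^{-c_1N/2}$. By symmetry,
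\[g'(0)=N\{E\phi(F_N)-E_P\phi(F_N)\}-\phi'_{F_P}(F_{P'}-F_P),\]
where $E$ refers to the law in the lemma. The quantity to be bounded is therefore
\[g'(0)+NE_P\phi(F_N)-(N-1)E_P\phi(F_{N-1})-\phi(F_P).\]
Apply \eqref{eq:unbiased} to both expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
At most $m|\cQ_n|$ subjects are discarded, which gives (O1). Condition on the cell labels of all subjects, and write $E'$ and $\Var'$ for conditional moments. Different cells are then independent, and the pairs $(X_k,Z_k)$ within a cell are i.i.d.

Fix a cell $Q$ with $N\ge m$ members. Put $a_k=a_n(Z_k)$ and $\omega_Q=E(\|F_Z-F_Q\|^2\mid Z\in Q)$. Let $F_Q+v_k$ be the leave-one-out average in \eqref{eq:strata}. Then
\begin{equation}\label{eq:decomp}
\hat\theta_k-Y_k-R_n(Z_k)=d_k+s_k+r_k,
\end{equation}
where
\begin{align*}
d_k&=(\phi'_{F_Q}-\phi'_{F_{Z_k}})(\delta_{X_k}-F_{Z_k}),\\
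s_k&=\phi''_{F_Q}(v_k,\delta_{X_k}-F_Q),\\
r_k&=\hat\theta_k-\psi_{X_k}(F_Q)-s_k .
\end{align*}

\emph{The terms $d_k$.} The $a_kd_k$ are independent and centered, and $|d_k|\le C\|F_{Z_k}-F_Q\|$. So $E'(\sum_ka_kd_k)^2\le CN\omega_Q$.

\emph{The terms $s_k$.} Write
\[
\sum_ka_ks_k=\frac1{N-1}\sum_{k\ne l}a_k\phi''_{F_Q}(\delta_{X_l}-F_Q,\delta_{X_k}-F_{Z_k})+\sum_ka_k\phi''_{F_Q}(v_k,F_{Z_k}-F_Q).
\]
In the first sum, each summand is bounded and has mean zero given either of its two subjects. So the first term is centered, with second moment at most $C$. Given $Z_k$, each summand of the second sum is an average of $N-1$ independent centered variables bounded by $C\|F_{Z_k}-F_Q\|$. Its second moment is thus at most $C\omega_Q/N$. Hence $\sum_ka_ks_k$ is centered, with second moment at most $C(1+N\omega_Q)$.

\emph{The terms $r_k$.} By Lemma~\ref{lem:basic}(b) and (c), $|r_k|\le C(\|v_k\|^2+1/N)$ if $\|v_k\|\le\rho/2$, and $|r_k|\le CN$ always. By Lemma~\ref{lem:basic}(a), $E'\|v_k\|^4\le CN^{-4\lambda}$, and the event $\|v_k\|>\rho/2$ has probability at most $Ce^{-cN}$. Therefore
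\[E'r_k^2\le CN^{-4\lambda},\qquad\Var'\Big(\sum_ka_kr_k\Big)\le CN^{2-4\lambda},\qquad|E'a_kr_k|\le Cm^{-2\lambda}.\]
Moreover, $E'(s_k\mid Z_k)=0$. So $E'(r_k\mid Z_k=z)$ is the quantity in Lemma~\ref{lem:unbiased}, with $P'=P_z$ and $P$ the law of $X$ given $Z\in Q$. For nearly unbiased $\phi$, this gives $|E'a_kr_k|\le Ce^{-cm}$.

Now sum over the cells. The conditional variance of the left side of \eqref{eq:main} has expectation at most $C(\omega_n+m^{-1}+m^{1-4\lambda})$, which tends to zero. Its conditional mean is at most $C\sqrt n\,e^{-cm}$ in absolute value in case (i), and at most $C\sqrt n\,m^{-2\lambda}$ in case (ii). This proves \eqref{eq:main}. Sufficiency of the stated criterion follows at once. For necessity, take $a_n=\operatorname{sign}R_n$.

Finally, $E's_k^2\le C/N$, and $R_n(z)^2\le C\|F_z-F_{Q(z)}\|^2$ by Lemma~\ref{lem:bias}(b). By \eqref{eq:decomp}, the expression in (O2) has expectation at most $C(\omega_n+1/m)$. This step does not use (i) or (ii).
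\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bias} and Corollary~\ref{cor:strata}]
Assertion (a) is clear if $z\mapsto F_z$ is replaced by a bounded Lipschitz map. By Assumption~\ref{ass:functional}(c), such maps approximate $z\mapsto F_z$ in mean square. Conditional expectation is a contraction, so (a) follows. Assertion (b) is Taylor's formula.

For (c), fix $z_0\in Q$. Let $\tilde F_z$ be the mean belonging to $P(\nu_z,G_{z_0})$, and let $\tilde F_Q$ be the mean belonging to the mixture of these laws given $Z\in Q$. Both $\|\tilde F_z-F_z\|$ and $\|\tilde F_Q-F_Q\|$ are at most $2K\gamma_n$. Put $R(u,v)=\phi(u)+\phi'_u(v-u)-\phi(v)$. In a censoring model, $\phi$ is affine on the segment from $\tilde F_Q$ to $\tilde F_z$, so $R(\tilde F_Q,\tilde F_z)=0$. The partial derivatives of $R$ are $\phi''_u(\cdot,v-u)$ and $\phi'_u-\phi'_v$. On $\{F_P:P\in\cP\}$ both have norm at most $C\|v-u\|$. The mean value theorem between $(\tilde F_Q,\tilde F_z)$ and $(F_Q,F_z)$ gives (c).

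In all three cases of the corollary, $m|\cQ_n|=o(n)$ and $\omega_n\to0$. The quantity $\sqrt nE|R_n(Z)|$ is zero in case (a), at most $C(n^{-1/2}+\omega_n^{1/2})$ in case (b), and at most $C\sqrt n\,h^{2s}=n^{1/2-2s/d+o(1)}$ in case (c).
\end{proof}

For the extrapolated jackknife we need the classical polarization identity in the following form.

\begin{lemma}\label{lem:polar}
Let $B$ be a symmetric $r$-linear form with $0\le r\le J$, and let $\bar v_S=|S|^{-1}\sum_{g\in S}v_g$. Then
\[\sum_Sc_SB(\bar v_S,\dots,\bar v_S)=\binom Jr^{-1}\sum_{g_1<\dots<g_r}B(v_{g_1},\dots,v_{g_r}).\]
Moreover, $\sum_S|c_S|\le(2e)^J$.
\end{lemma}

\begin{proof}
We have $|S|^JB(\bar v_S,\dots,\bar v_S)=\sum_{(g_1,\dots,g_J)\in S^J}B(v_{g_1},\dots,v_{g_r})$. By inclusion--exclusion, the alternating sum over $S$ retains exactly the tuples that are permutations of $(1,\dots,J)$. Division by $J!$ gives the identity. The bound follows from $J^J/J!\le e^J$.
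\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
Let $n$ be large. Note that $m$ and $(2e)^J$ are $n^{o(1)}$, that $h=n^{-1/d+o(1)}$, and that $m$ exceeds every power of $\log n$.

\emph{Step 1: few subjects are discarded.} At most $(J+1)m\cdot Cn/m^2=o(n)$ subjects lie outside the blocks. Given the cell labels, the covariates of subject $k$ and of the members of another group $g$ of its block are i.i.d. Let $\mathsf H$ be the orthogonal projection of $\mathbb R^{m+1}$ onto the evaluations, at these points, of the polynomials of degree at most $\ell$. Its trace is at most $\binom{d+\ell}{d}$, so exchangeability gives $E\mathsf H_{kk}\le C/m$.

If $\mathsf H_{kk}<1$, the weights $w_l=\mathsf H_{kl}/(1-\mathsf H_{kk})$ reproduce polynomials at $Z_k$, and $|w|^2=\mathsf H_{kk}/(1-\mathsf H_{kk})$. So the requirement on group $g$ is met if $\mathsf H_{kk}\le(\log n)/(2m)$. By Markov's inequality and a union bound, a subject in a block is discarded with probability at most $CJ/\log n\to0$. This proves (O1).

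\emph{Step 2: expansion.} Condition on all covariates, write $E'$ for conditional expectation, and fix $k\in\cI_n$. Put
\[v_g=\hat u_{k,g}-F_{Z_k},\qquad b_g=\sum_{l\in g}w_lF_{Z_l}-F_{Z_k}.\]
Then $X_k,v_1,\dots,v_J$ are independent, and $v_g$ has mean $b_g$. By polynomial reproduction, $b_g=\sum_lw_l\{F_{Z_l}-p_{Z_k}(Z_l)\}$. Since $\sum_l|w_l|\le\sqrt{\log n}$,
\begin{equation}\label{eq:bg}
\|b_g\|\le Ch^s\sqrt{\log n},\qquad\|v_g\|\le C\sqrt{\log n}.
\end{equation}
Put $\eta=(\log n)^2m^{-\lambda}$. By Lemma~\ref{lem:basic}(a) with $t=\log n$, the event $\mathcal E_k=\{\max_g\|v_g\|\le\eta\}$ fails with probability at most $J\exp\{-(\log n)^2/2\}$. Define
\[
W_{k,r}=\frac1{r!}\binom Jr^{-1}\sum_{g_1<\dots<g_r}\psi^{(r)}_{X_k,F_{Z_k}}(v_{g_1},\dots,v_{g_r}),\qquad
\xi_k=\hat\theta_k-Y_k-\sum_{r=1}^JW_{k,r}.
\]
On $\mathcal E_k$, replace each $\Theta_n$ in \eqref{eq:extra} by $\psi_{X_k}$ and expand to order $J$ around $F_{Z_k}$. Lemmas~\ref{lem:basic} and~\ref{lem:polar} give
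\[|\xi_k|\le C(2e)^J\{n^{-1}+(C\eta)^{J+1}\}\le n^{-3/4},\]
because $(C\eta)^{J+1}\le\exp\{-c(\log n)^{7/6}\}$. Off $\mathcal E_k$, Lemma~\ref{lem:basic} and \eqref{eq:bg} bound both $|\hat\theta_k|$ and $\sum_r|W_{k,r}|$ by $n^2$. With $W_k=\sum_{r=2}^JW_{k,r}$, it follows that
\begin{equation}\label{eq:moments}
E'\xi_k^2\le Cn^{-3/2},\qquad E'W_{k,1}^2\le C\eta^2,\qquad E'W_k^2\le C\eta^4.
\end{equation}
This proves (O2), and it shows that the $\xi_k$ are negligible in (O3).

\emph{Step 3: bias.} By independence, multilinearity and Lemma~\ref{lem:basic}(b),
\[
E'W_{k,r}=-\frac{r-1}{r!}\binom Jr^{-1}\sum_{g_1<\dots<g_r}\phi^{(r)}_{F_{Z_k}}(b_{g_1},\dots,b_{g_r}).
\]
So $E'W_{k,1}=0$, and \eqref{eq:bg} gives $|E'W_k|\le Ch^{2s}\log n$. The total contribution of these means to (O3) is at most $C\sqrt n\,h^{2s}\log n$. This tends to zero because $s>d/4$.

\emph{Step 4: variance.} Consider one block, of size $N=(J+1)m$, and put $a_k=a_n(Z_k)$. Given the observations in the other groups, the variables $a_kW_{k,1}$ of one group are independent and centered. By \eqref{eq:moments}, their sum has second moment at most $Cm\eta^2$. The sum over the block therefore has variance at most $CN(J+1)\eta^2$. The sum of the $a_kW_k$ over the block has variance at most $CN^2\eta^4$. There are at most $n/N$ blocks, and they are independent. So the conditional variance of $n^{-1/2}\sum_ka_k(W_{k,1}+W_k)$ is at most
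\[C(J+1)\{\eta^2+(\log n)^8m^{1-4\lambda}\}\to0 .\]
Together with Step 3, this proves (O3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inference}]
By (O1), (O2) and Chebyshev's inequality, $U_n(\beta_0)\pto0$ and $U_n'(\beta_0)+M\pto0$. For $|\beta-\beta_0|\le\rho$, the second derivative of $U_n$ is bounded by $C(1+n^{-1}\sum_k|\hat\theta_k|)$. This is at most a fixed constant with probability tending to one. Hence, with probability tending to one, $\beta\mapsto\beta+M^{-1}U_n(\beta)$ maps a small fixed closed ball around $\beta_0$ into itself and is a contraction with constant $1/2$. Its fixed point $\hat\beta_n$ satisfies $|\hat\beta_n-\beta_0|\le2|M^{-1}U_n(\beta_0)|$. This gives consistency, and Taylor's formula gives
\[\hat\beta_n-\beta_0=\{M^{-1}+o_p(1)\}U_n(\beta_0).\]

By (O3), we may replace $\hat\theta_k$ by $Y_k$ in $\sqrt nU_n(\beta_0)$. Given the covariates, the terms missing from the full sum are centered, with total variance at most $C(1-|\cI_n|/n)$. The central limit theorem for bounded summands now gives (a). Part (b) follows from (O1), (O2), consistency and the Cauchy--Schwarz inequality. Parts (a) and (b) imply (d).

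For (c), let $U_n^B$ be the bootstrap estimating function. The bootstrap versions of $U_n(\beta_0)$, $U_n'(\beta_0)$ and $n^{-1}\sum_k|\hat\theta_k|$ are conditionally unbiased for the originals. Their conditional variances are at most $Cn^{-2}\sum_k(1+\hat\theta_k^2)=O_p(1/n)$. The contraction argument therefore applies to $U_n^B$, and
\[\hat\beta_n^B-\hat\beta_n=\{M^{-1}+o_p(1)\}U_n^B(\hat\beta_n).\]
Given the data, $nU_n^B(\hat\beta_n)$ is a sum of $|\cI_n|$ i.i.d.\ centered vectors with total covariance $n\hat\Sigma_n$. The summands are bounded by $C(1+\max_k|\hat\theta_k|)$, which is $o_p(\sqrt n)$ by (O2). Lindeberg's theorem gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
(a) Consider one half, of size $n'$, with cell counts $N_Q$. Let $P_Z$ be the covariate law. Define $\tilde\sigma^2$ like $\hat\sigma^2$, but with $\tilde e_k=\{Y_k-\theta(Z_k)\}^2$ in place of $e_k$. Given the cell labels, the value of $\tilde\sigma^2$ on $Q$ estimates $E\{\sigma^2(Z)\mid Z\in Q\}$ with mean squared error at most $C/(N_Q+1)$. Also $P_Z(Q)E\{1/(N_Q+1)\}\le1/n'$. There are $o(n)$ cells and they shrink, so $\int|\tilde\sigma^2-\sigma^2|\,dP_Z\pto0$, by the argument for Lemma~\ref{lem:bias}(a). Next,
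\[
\int|\hat\sigma^2-\tilde\sigma^2|\,dP_Z\le C\sum_Q\Big|P_Z(Q)-\frac{N_Q}{n'}\Big|+\frac1{n'}\sum_k|e_k-\tilde e_k|.
\]
The first sum has expectation at most $(\text{number of cells}/n')^{1/2}$. The second term tends to zero in probability by (O1), (O2) and the consistency of $\tilde\beta$. Truncation now gives
\begin{equation}\label{eq:weights}
\int(\hat\sigma^{-2}-\sigma^{-2})^2\,dP_Z\pto0 .
\end{equation}

Because (O3) holds for every sequence $a_n$, it holds uniformly over functions bounded by one. Conditioning on one half, we may thus apply it to the other half with the estimated weights. After $\hat\theta_k$ has been replaced by $Y_k$, replacing $\hat\sigma^2$ by $\sigma^2$ changes this half of $\sqrt nU_n(\beta_0)$ by a conditionally centered term. Its conditional variance is at most a constant times the integral in \eqref{eq:weights}. So $\sqrt nU_n(\beta_0)$ has the same expansion as for $A=\dot\mu/\sigma^2$. By \eqref{eq:weights} and (O2), the limits of $U_n'(\beta_0)$, $\hat M_n$ and $\hat\Sigma_n$ are also the same. The proof of Theorem~\ref{thm:inference} now applies with $M=\Sigma_0=I_0$.

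(b) Put $\epsilon_z(x)=\phi'_{F_z}(\delta_x-F_z)$, which is bounded and centered under $P_z$. For $|t|\le c$, the law $dP_{z,t}=(1+t\epsilon_z)\,dP_z$ belongs to $\cP$. The function $t\mapsto\phi(F_{P_{z,t}})$ has derivative $\sigma^2(z)$ at zero, which is bounded away from zero, and its second derivative is bounded by $C$. So, for $\beta$ near $\beta_0$, the equation $\phi(F_{P_{z,t}})=\mu(\beta,z)$ has a unique small solution, and
\[t(\beta,z)=\dot\mu(\beta_0,z)^T(\beta-\beta_0)/\sigma^2(z)+O(|\beta-\beta_0|^2)\]
uniformly in $z$. With $P_Z$ held fixed, this defines a parametric submodel. It is differentiable in quadratic mean, with score $\dot\mu(\beta_0,Z)\epsilon_Z(X)/\sigma^2(Z)$ and information $I_0$. By the convolution theorem \citep[Theorem~8.8]{vdV}, the limit law of any regular estimator is $N_q(0,I_0^{-1})$ convolved with another law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
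We use a mixture of bump functions, as in \citet{BM} and \citet{Robins09}. Here the mixture is placed on a level set of $f$, so that every component satisfies the regression model exactly.

\emph{Construction.} By the implicit function theorem, there is a smooth curve $\gamma(t)=p_0+tv+a(t)u$ with $a(0)=a'(0)=0$ and $f(\gamma(t))=f(p_0)$. Differentiating twice gives $f'_{p_0}(\gamma''(0))=-f''_{p_0}(v,v)$. For small $\eps>0$ put $\bar p=p_0+\eps^2\gamma''(0)/2$. Then
\[f(\bar p)-f(p_0)=-\tfrac12\eps^2f''_{p_0}(v,v)+O(\eps^4).\]
Under $P_\Delta$, let $X$ have law $p_0$ in one arm and $\bar p$ in the other, independently of $Z'$. We choose $\eps$ and the labels of the arms so that $\beta_2=\Delta$. Then $\Delta\asymp\eps^2$.

Let $\chi$ be a smooth function that vanishes outside $(-1,1)^d$ and satisfies $\sum_{j\in\mathbb Z^d}\chi(y-j)^2=1$. For signs $\zeta=(\zeta_j)$ and $b=\lfloor c\eps^{-1/s}\rfloor$, put
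\[g_\zeta(y)=\sum_j\zeta_j\chi(by-j),\qquad p^\zeta(y)=\gamma(\eps g_\zeta(y)).\]
Obtain $P^\zeta$ from $P_\Delta$ by replacing $\bar p$ with $p^\zeta(Z')$. Under $P^\zeta$ the estimand is constant, so $\beta_2=0$.

The derivatives of $p^\zeta-p_0$ of order $r\le\ell+1$ are bounded by $C\eps b^r$. Its Taylor polynomial of degree $r_0=\lfloor s\rfloor\le\ell$ therefore has, at distance $t$, an error of at most
\[C\eps\min\{(bt)^{r_0+1},1+(bt)^{r_0}\}\le C\eps(bt)^s.\]
So Assumption~\ref{ass:smooth} holds if the constant $c$ in $b$ is small. Since $f'_{p_0}(u)\ne0$, the variance $\sigma^2$ is bounded away from zero. Hence all these laws belong to $\mathcal M_s$.

\emph{Distance.} Let the signs be independent and uniform. Then $Eg_\zeta(y)=0$ and $Eg_\zeta(y)^2=1$, so $Ep^\zeta(y)=\bar p+O(\eps^3)$ uniformly in $y$. Let $\mathcal D$ be the chi-square divergence of the mixture $E(P^\zeta)^{\otimes n}$ from $P_\Delta^{\otimes n}$. With an independent copy $\zeta'$ of $\zeta$,
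\[
1+\mathcal D=E(1+W)^n\le Ee^{nW},\qquad
W=\frac12\int_{[0,1]^d}\sum_i\frac{\{p_i^\zeta(y)-\bar p_i\}\{p_i^{\zeta'}(y)-\bar p_i\}}{\bar p_i}\,dy .
\]
We have $EW=O(\eps^6)$. Split the integral over the $b^d$ grid cubes. Each piece is bounded by $C\eps^2b^{-d}$ and depends only on the signs at the corners of its cube. Sort the cubes into $2^d$ classes by the parities of their indices. Within a class, the pieces are independent. H\"older's inequality across the classes and Hoeffding's lemma within them give
\[Ee^{nW}\le\exp(Cn\eps^6+Cn^2\eps^4b^{-d})\le\exp(Cn\Delta^3+Cn^2\Delta^{2+d/(2s)}).\]
The total variation distance is at most $\mathcal D^{1/2}$, which proves \eqref{eq:lower}.

\emph{Wald inference.} Suppose that $\tilde\beta_n$ and $\tilde\sigma_n$ as in the theorem exist. Take $\varphi_n=1\{\tilde\beta_n>0\}$ and $\Delta=t/\sqrt n$. The lower limit of the left side of \eqref{eq:lower} is at least $\Phi(t/C')-1/2$. Because $d/(2s)\ge2$, the upper limit of the right side is at most $(e^{Ct^4}-1)^{1/2}$. As $t\downarrow0$, the first bound is of order $t$ and the second of order $t^2$. This is a contradiction.
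\end{proof}

\end{document}
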